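# Church's Synthesis with Unbounded Look-Ahead for Finite-Valued Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthesis asks for a program which reads an input stream and writes an output stream allowed by a given specification. For specifications given by non-deterministic transducers, the problem is undecidable. We show that it is decidable for all non-deterministic MSO transductions which allow a bounded number of outputs per input. Whenever a continuous solution exists, we extract one that runs in polynomial time. Finite memory does not suffice, even with two outputs per input, and boundedness cannot be weakened to finiteness. The method replaces equality of outputs by finite-state evidence on runs, which we prove correct and complete for synthesis.

## 1. Introduction

A function $F:D\to\Gamma^\omega$, with $D\subseteq\Sigma^\omega$, is *continuous* if each finite part of its output is determined by a finite part of its input:
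$$\forall x\in D\ \ \forall t\ \ \exists n\ \ \forall y\in D\qquad y{\restriction}n=x{\restriction}n\ \Longrightarrow\ F(y){\restriction}t=F(x){\restriction}t .$$
Every function computed by a program that reads and writes streams is continuous. A *specification* assigns a set $R(x)\subseteq\Gamma^\omega$ of admissible outputs to each input $x$. Church's synthesis [Chu57], in its version with unbounded look-ahead, asks whether some program writes an element of $R(x)$ whenever $R(x)$ is non-empty, and asks for such a program.

When the specification is an $\omega$-regular relation, so that input and output are aligned letter by letter, the problem is solved by games [BL69, HKT12, FW21]. Transducers can express more, since they erase, copy and reorder. Filiot and Winter [FW21] proved synthesis undecidable for non-deterministic one-way transducers, and decidable for deterministic rational relations. When the specification is a function, the question amounts to its continuity. This is decidable for one-way transducers [Pri01] and for transductions definable in Monadic Second-Order Logic (MSO) [DFKL22]. Continuous functions of the former kind can be computed by deterministic two-way transducers [CD22].

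Between functions and arbitrary relations lie the *finite-valued* specifications, for which the size of $R(x)$ is bounded. Over finite words, they form a central decidable class. In particular, one can decide whether a finite-valued one-way transducer has a sequential uniformization [FJLW16]. Over infinite words, none of the above results covers this class, and to our knowledge synthesis was open even for two-valued one-way transducers. There are two obstacles. First, equality of the outputs of two runs is not a regular property, and the set of outputs available to a continuous solution need not be regular either (Ex. 2.6). Second, solutions may need infinite memory (Prop. 6.1), so no method that produces only finite-state solutions can be complete.

In this work we prove that **synthesis is decidable for all finite-valued MSO specifications**, and that polynomial-time solutions suffice.

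The approach has parallels with the realizability model of Pradic and Riba [PR19]. They make the non-deterministic choices of an automaton explicit as *moves*, and they replace the truth of an implication between automata by finite-state evidence acting on runs. Evidence implies truth, and the task is to show that enough evidence exists to solve every solvable instance. They also turn a semantic boundedness condition into a syntactic one by splitting formulae at a position. The first idea has an analogue here for equality of outputs, and the second for the growth of periodic blocks of output. The result is a closed MSO formula which holds exactly when the specification has a solution.

Two ingredients have known ancestors. Comparing runs only where the output is not locally periodic is the idea behind the delay measure of Filiot, Jecker, Löding and Winter [FJLW23]. It was combined with simultaneous pumping in [FJL+24] to decompose finite-valued transducers on finite words. Refining a set-valued map until it is lower semicontinuous, and then selecting from it, comes from selection theory [Mic56, Bro89]. Our bound on the number of refinements is modelled on the stabilization of Glaeser refinements (see [Fef06]). The new point is that a refinement of bounded depth involves boundedly many comparisons. These can all be pumped at once against an arbitrary continuous solution, about which no regularity is assumed.

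We recall the background in §2. Evidence is defined in §3, where the main theorem is stated. Its completeness part is proved in §4 and its correctness part in §5. Two limits of the result are established in §6. The MSO definitions that we need are given in App. A.

## 2. Church's Synthesis and MSO Transductions on Infinite Words

### 2.1. Notations

Alphabets are finite and non-empty. We write $w(r)$ for the letter of $w$ at position $r\ge0$, $w[r..s]$ for the factor from $r$ to $s$ inclusive, and $w{\restriction}n$ for the prefix of length $n$. Two words *agree up to* $t$ if they have the same letters at $0,\dots,t$. A word $z$ has *period* $d$ if $z(i)=z(i+d)$ whenever both are defined. A tuple of $\omega$-words is identified with an $\omega$-word over the product alphabet.

### 2.2. MSO on Infinite Words

A set of $\omega$-words is *regular* if it is MSO-definable. Quantification over $\omega$-words is expressible in MSO. We use the following classical results.

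**Theorem 2.1** (Büchi [Büc62]). *MSO formulae and non-deterministic Büchi automata define effectively the same languages. The truth of closed MSO formulae is decidable.*

**Theorem 2.2** (Uniformization [Sie75, CG99]). *From a regular $W\subseteq(\Sigma\times M)^\omega$ one can compute a regular $W'\subseteq W$ such that, whenever some pair $(x,z)$ is in $W$, exactly one pair $(x,z')$ is in $W'$.*

We use splitting (compare [PR19, §4.4]) in the following algebraic form.

**Lemma 2.3** (Splitting). *Let $\Phi$ be a finite set of MSO formulae on $\Delta^\omega$ whose free variables range over positions. One can compute a morphism $\mu$ from $\Delta^*$ to a finite monoid with the following property. Replacing a finite factor of an $\omega$-word by a word with the same image does not change the truth of any formula of $\Phi$ at positions outside that factor.*

Positions to the right of the factor are understood to move with the replacement.

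*Proof.* Take a Büchi automaton for each formula, reading words in which the values of the variables are marked. Let $\mu(s)$ record the pairs of states between which these automata can read the unmarked word $s$. ∎

### 2.3. Specifications

**Definition 2.4** (Specification). A *specification* from $\Sigma$ to $\Gamma$ consists of an alphabet $M$ of *moves*, a regular set $W\subseteq(\Sigma\times M)^\omega$ of *runs*, a number $c\ge1$, and MSO formulae which define on each run:

- a set of *cells*, included in $\mathbb N\times\{1,\dots,c\}$;
- a linear order of type $\omega$ on the cells;
- a label in $\Gamma$ for each cell.

The *origin* of a cell $(i,j)$ is the position $i$. Its *rank* is the number of cells that precede it. The *output* $\mathrm{out}(\rho)\in\Gamma^\omega$ of a run $\rho$ lists the labels in order.

A run $(x,z)$ is a run *over* the input $x$. For $S\subseteq W$, we write $S(x)$ for the set of runs of $S$ over $x$. We put
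$$R(x)=\{\mathrm{out}(\rho):\rho\in W(x)\},\qquad D=\{x:R(x)\neq\emptyset\},$$
and we refer to the specification as $R$. It is *$k$-valued* if $|R(x)|\le k$ for all $x$, and *finite-valued* if it is $k$-valued for some $k\ge1$. An input may still have infinitely many runs.

Specifications are the non-deterministic version of the MSO transductions of [AFT12]. They include one-way Büchi transducers which read a letter and write a finite word at each transition: the moves are the transitions, and the runs are the accepting runs with infinite output. Specifications with a single move define the *regular functions*. These include all functions computed by deterministic two-way transducers [AFT12].

### 2.4. Church's Synthesis for Specifications

A *realizer* of $R$ is a function $F:D\to\Gamma^\omega$ with $F(x)\in R(x)$ for all $x\in D$. A program *realizes* $R$ if on each $x\in D$ it writes an infinite word of $R(x)$. As in [FW21], nothing is required outside $D$. Such a program computes a continuous realizer.

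**Example 2.5.** Let $\Sigma=\{a,b,\#\}$. For $x\in\{a,b\}^\omega$, $u\in\{a,b\}^*$ and $y\in\Sigma^\omega$, put
$$R(x)=\{0^\omega\},\qquad R(u\#y)=\{0^{|u|_a}a^\omega,\ 0^{|u|_b}b^\omega\}.$$
This specification is defined by a two-valued one-way transducer. Always choosing the first output is not continuous, and neither is always choosing the second. Choosing an output with the larger number of zeros is continuous.

**Example 2.6.** For $u\in\{a,b\}^+$ with mirror image $\overleftarrow u$, put
$$R(u\#0^\omega)=\{u0^\omega,\ 0^\omega\},\qquad R(u\#0^n10^\omega)=\{\overleftarrow u0^\omega,\ 0^\omega\}.$$
Some continuous realizer maps $u\#0^\omega$ to $u0^\omega$ exactly when $u$ is a palindrome. So the runs that a continuous realizer can use do not form a regular set. Here, however, no realizer needs such coincidences. We shall prove that this is a general fact.

We say that a property holds *for all $y$ near $x$* if it holds for all $y\in D$ that share a sufficiently long prefix with $x$. A set $S\subseteq W$ is *total* if $S(x)\ne\emptyset$ for all $x\in D$.

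## 3. Finite-State Evidence for the Equality of Outputs

### 3.1. Breaks and Matched Ranks

The definitions of this section depend on a parameter $P\ge1$.

**Definition 3.1** (Breaks). The *window* of a run $\rho$ at rank $r$ is the word $\mathrm{out}(\rho)[\max(0,r-2P)..r]$. The rank $r$ is a *break* of $\rho$ if $r<2P$, or if this window has no period in $\{1,\dots,P\}$.

Let $\mathrm{cnt}(\rho,r,n)$ be the number of cells of $\rho$ with rank at most $r$ and origin less than $n$.

**Definition 3.2** (Evidence). Let $\rho,\rho'$ be runs, possibly over different inputs, and let $\kappa\ge0$. A rank $r$ is *$\kappa$-matched* if $\rho$ and $\rho'$ have the same window at $r$ and
$$|\mathrm{cnt}(\rho,r,n)-\mathrm{cnt}(\rho',r,n)|\le\kappa\qquad\text{for all }n.$$
We write $\rho\simeq^\kappa_t\rho'$ if every rank $r\le t$ which is a break of $\rho$ or of $\rho'$ is $\kappa$-matched. We write $\rho\simeq^\kappa\rho'$ if this holds for all $t$.

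These relations are reflexive and symmetric. They get weaker when $\kappa$ increases or $t$ decreases.

**Lemma 3.3** (Adequacy).

1. *If $\rho\simeq^\kappa_t\rho'$, then $\mathrm{out}(\rho)$ and $\mathrm{out}(\rho')$ agree up to $t$.*
2. *If $\rho\simeq^\kappa_t\rho'$ and $\rho'\simeq^{\kappa'}_t\rho''$, then $\rho\simeq^{\kappa+\kappa'}_t\rho''$.*

*Proof.* (1) Let $w,w'$ be the two outputs. We show $w(r)=w'(r)$ by induction on $r\le t$. If $r$ is a break of either run, the windows at $r$ are equal. Otherwise $r\ge2P$, and the two windows have periods $d,d'\le P$ respectively. Using these periods and the induction hypothesis,
$$w(r)=w(r-d)=w'(r-d)=w'(r-d-d')=w(r-d-d')=w(r-d')=w'(r-d')=w'(r).$$

(2) By (1), the three runs have the same windows and the same breaks up to $t$. Apply the triangle inequality to the counts. ∎

### 3.2. Refinements

**Definition 3.4** (Base). A *base* of a $k$-valued specification $R$ is a regular set $S_0\subseteq W$ such that, for each $x$, the set $S_0(x)$ has at most $k$ elements and its set of outputs is $R(x)$.

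A run is useful for synthesis only if nearby inputs have runs with nearby outputs. We ask for evidence of this.

**Definition 3.5** (Refinements). Given a base $S_0$ and numbers $P,K$, define $S_0\supseteq S_1\supseteq\cdots$ as follows. A run $\rho\in S_j(x)$ belongs to $S_{j+1}$ if
$$\text{for every $t$, for all $y$ near $x$, there is $\rho'\in S_j(y)$ with }\rho\simeq^K_t\rho'.$$

**Proposition 3.6.** *The relations $\simeq^\kappa$ and the sets $S_j$ are effectively regular.*

The proof is in App. A. Its only delicate case concerns runs with finitely many breaks.

### 3.3. The Main Result

The criterion for synthesis is the totality of a single refinement.

**Theorem 3.7** (Main Theorem). *Let $R$ be a $k$-valued specification.*

1. *Take any base $S_0$ and any $P,K$. If $S_{2k-1}$ is total, one can extract a program which realizes $R$ and spends time polynomial in $n$ on the $n$-th input letter.*
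2. *One can compute a base $S_0$ and numbers $P,K$ such that $S_{2k-1}$ is total if $R$ has a continuous realizer.*

Part (2), completeness, is proved in §4. Part (1), correctness, is proved in §5. Totality of a regular set is expressed by a closed MSO formula, so Thm. 2.1 gives the following.

**Corollary 3.8.** *It is decidable whether a finite-valued specification has a continuous realizer. If it has one, then it is realized by a polynomial-time program, which can be computed.*

The bound $k$ need not be supplied (Rem. 4.5).

## 4. On the Separation of Runs by Pumping

Two runs may have equal outputs without any evidence for it. We show that boundedly many such coincidences can be destroyed together, by a bounded modification of the runs.

### 4.1. The Separation Lemma

An insertion *at point $n$* of a word is made between its positions $n-1$ and $n$.

**Definition 4.1** (Variants). Let $\mathcal L$ be a set of $\omega$-words and let $\beta\in\mathcal L$. An *$H$-variant of $\beta$ in $\mathcal L$* is obtained from $\beta$ by inserting finite words, of total length at most $H$, in such a way that:

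- (a) every letter inserted at point $n$ occurs in $\beta{\restriction}n$;
- (b) for every $n$, the insertions at points $\le n$ alone produce a word of $\mathcal L$.

In particular, the variant belongs to $\mathcal L$.

**Lemma 4.2.** *Let $F:D\to\Gamma^\omega$ be continuous, let $x\in D$ and let $H,t\in\mathbb N$. There is $n$ such that $F(\tilde x)$ and $F(y)$ agree up to $t$ whenever $\tilde x$ is an $H$-variant of $x$ in $D$, $y\in D$, and $y{\restriction}n=\tilde x{\restriction}n$.*

*Proof.* We first show that the set of $H$-variants is compact. A variant is described by at most $H$ points and the non-empty words inserted at them. Any sequence of variants has a subsequence in which the list of inserted words is constant, and each point either is constant or tends to infinity. This subsequence converges to the word given by the constant points alone. By (b), that word is again a variant.

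Each variant lies in $D$, so it has a prefix which determines $F$ up to $t$ on $D$. Finitely many of these prefixes cover all the variants. Let $n$ be the length of the longest one. ∎

A *bundle* with $N$ tracks is a tuple $\beta=(\beta_1,\dots,\beta_N)$ of runs, seen as one word over $(\Sigma\times M)^N$.

**Lemma 4.3** (Separation). *From a regular set $\mathcal L$ of bundles with $N$ tracks, one can compute $H,P,K$ with the following property. For every $\beta\in\mathcal L$ and all numbers $(t_{ab})_{1\le a,b\le N}$, there is an $H$-variant $\tilde\beta$ of $\beta$ in $\mathcal L$ such that, for all $a,b$:*
$$\text{if $\mathrm{out}(\tilde\beta_a)$ and $\mathrm{out}(\tilde\beta_b)$ agree up to $t_{ab}+P$, then }\ \beta_a\simeq^K_{t_{ab}}\beta_b .$$

*Proof.* Let $h=N^2$ be the number of ordered pairs of tracks.

**The constants.** A *colouring* of a run gives each element of $\mathbb N\times\{1,\dots,c\}$ one of the colours *absent*, *early*, *central* and *late*. It is *coherent* if the absent elements are exactly the non-cells, every early cell precedes every central or late cell, and every central cell precedes every late cell.

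An *annotated bundle* carries two colourings for each pair $(a,b)$, one of track $a$ and one of track $b$. It is a word over a finite alphabet. Apply Lem. 2.3 to the following formulae:

- the sentence saying that the bundle is in $\mathcal L$ and that all colourings are coherent;
- the label and order formulae of all tracks.

Let $\mu$ be the resulting morphism, and let $m$ be the size of its monoid. Neither depends on $P$ or $K$. Put
$$H=h^2m,\qquad P=cH,\qquad p=2h(4P+1)+1,\qquad K=4P+1+pc(m+1).$$

**The annotation.** Fix $\beta$ and $(t_{ab})$. Call $(a,b)$ a *conflict* if $\beta_a\not\simeq^K_{t_{ab}}\beta_b$. For a conflict, choose a rank $r_{ab}\le t_{ab}$ which is a break of $\beta_a$ or $\beta_b$ and is not $K$-matched. For other pairs, put $r_{ab}=0$. In both colourings of $(a,b)$, a cell is

- early if its rank is less than $r_{ab}-3P$;
- late if its rank is greater than $r_{ab}+P$;
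- central otherwise.

Call a position *pinned* if it is the origin of a central cell in some colouring. Pin also one position $n^*$ beyond the origins of all early and central cells. There are at most $p$ pinned positions. The unpinned positions below $n^*$ form at most $p$ maximal intervals, which we call *segments*.

For an annotated letter $\alpha$, let $\delta_{ab}(\alpha)$ be the number of early cells it carries in the first colouring of $(a,b)$, minus that number in the second. Thus $|\delta_{ab}(\alpha)|\le c$. Extend $\delta_{ab}$ additively to words.

**The loops.** Consider a conflict $(a,b)$ whose two windows at $r_{ab}$ are equal. Its counts then differ by more than $K$ at some $n$, and we may assume $n\le n^*$. Central cells contribute at most $4P+1$ to this difference. So the prefix of length $n$ of the annotated bundle has $|\delta_{ab}|>pc(m+1)$. This prefix consists of at most $p$ pinned letters and at most $p$ prefixes of segments. Hence some prefix $s$ of a segment has $|\delta_{ab}(s)|>cm$.

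Consider the path $\mu(s{\restriction}0),\mu(s{\restriction}1),\dots,\mu(s)$, whose edges are labelled by the letters of $s$. Follow it, erasing each cycle as soon as it closes. This decomposes its edges into simple cycles and one simple path. The simple path has $|\delta_{ab}|\le cm$, so one of the cycles has $\delta_{ab}\neq0$. Let $v_{ab}$ be the label of that cycle, and let $s_{ab}$ be the prefix of $s$ at which it closes. Then
$$|v_{ab}|\le m,\qquad \delta_{ab}(v_{ab})\ne0,\qquad \mu(s_{ab}v_{ab})=\mu(s_{ab}),$$
and every letter of $v_{ab}$ occurs in $s_{ab}$. For all other pairs, let $v_{ab}$ be empty.

**The variants.** For a vector $\nu\in\{0,\dots,h\}^h$ indexed by the pairs, insert $\nu_{ab}$ copies of each non-empty $v_{ab}$ just after $s_{ab}$. Insertions at the same point are made in some fixed order. Let $\beta^\nu$ be the resulting bundle.

The total inserted length is at most $H$. Scanning a segment from left to right shows that its image under $\mu$ is unchanged, and the same is true if only some of the insertions are made. Now apply Lem. 2.3 to each segment in turn. It shows that $\beta^\nu$ is an $H$-variant of $\beta$ in $\mathcal L$, that its colourings are coherent, and that cells at pinned positions keep their labels and their relative order.

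Inserted letters carry no central cells. Therefore, in each colouring, the word spelled by the central cells is unchanged. It is shifted to the right by the number of inserted early cells, which lies between $0$ and $cH=P$.

**The choice of $\nu$.** Fix a conflict $(a,b)$, and write $r=r_{ab}$. The shift in track $a$ minus the shift in track $b$ is the linear form
$$d(\nu)=\sum_{g}\nu_g\,\delta_{ab}(v_g)\ \in\ [-P,P],$$
where $g$ ranges over all pairs. Call $\nu$ *bad* for $(a,b)$ if $\mathrm{out}(\beta^\nu_a)$ and $\mathrm{out}(\beta^\nu_b)$ agree up to $r+P$.

Suppose first that $d$ is identically zero. Then $\delta_{ab}(v_{ab})=0$, so the two windows at $r$ are different. Both are central, and both are shifted by the same amount, at most $P$. So no $\nu$ is bad.

Suppose now that $\delta_{ab}(v_g)\neq0$ for some $g$. Then the colourings of $(a,b)$ have an early cell, so $r>3P$. By symmetry, assume that $r$ is a break of $\beta_a$. The word $z=\mathrm{out}(\beta_a)[r-2P..r]$ has no period in $\{1,\dots,P\}$. If $\nu$ is bad, then
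$$z=\mathrm{out}(\beta_b)[\,r-2P+d(\nu)\ ..\ r+d(\nu)\,],$$
since all the ranks on the right are central. Two vectors which differ only at $g$ give values of $d$ at a distance between $1$ and $hcm\le P$. If both were bad, this distance would be a period of $z$. Hence at most a fraction $1/(h+1)$ of the vectors are bad for $(a,b)$.

There are at most $h$ conflicts, so some $\nu$ is bad for none of them. Take $\tilde\beta=\beta^\nu$. ∎

### 4.2. Bases

The following auxiliary normal form is modelled on the decomposition theorem for finite words [FJL+24].

**Lemma 4.4.** *One can compute a base of any $k$-valued specification.*

*Proof.* Apply Lem. 4.3 to the bundles of $k+1$ runs over a common input. Write $\sim$ for the relation $\simeq^K$ with the resulting constants. We claim:
$$\text{among any $k+1$ runs over the same input, two are related by }\sim. \tag{4.1}$$
Otherwise, choose $t$ such that no two of them are related by $\simeq^K_t$. Lemma 4.3 then gives $k+1$ runs over a common input with pairwise different outputs, which is impossible.

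Define $W_1,\dots,W_k$ in turn. The set $W_i$ is a uniformization (Thm. 2.2) of the set of runs that are related by $\sim$ to no run of $W_1\cup\dots\cup W_{i-1}$ over the same input. That set is regular by Prop. 3.6, applied to $\sim$.

Let $S_0=W_1\cup\dots\cup W_k$. It has at most $k$ runs over each input. Suppose that some $\rho\in W(x)$ is related to no run of $S_0(x)$. Then each $W_i$ has a run over $x$, and these $k$ runs together with $\rho$ contradict (4.1). By Lem. 3.3, the set of outputs of $S_0(x)$ is therefore $R(x)$. ∎

**Remark 4.5.** Statement (4.1) is a closed MSO formula, and by Lem. 3.3 it implies that $R$ is $k$-valued. For a finite-valued $R$, a valid bound is thus found by testing $k=1,2,\dots$ in turn.

### 4.3. Completeness

*Proof of Thm. 3.7.(2).* Let $S_0$ be given by Lem. 4.4, and let $J=2k-1$. A *node* is a word $\tau$ over $\{1,\dots,k\}$ of length at most $J$.

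Let $\mathcal L$ be the set of bundles $(\rho_{\tau,i})$, indexed by the nodes $\tau$ and by $1\le i\le k$, such that for each $\tau$ there is an input $x_\tau\in D$ with
$$S_0(x_\tau)=\{\rho_{\tau,1},\dots,\rho_{\tau,k}\}.$$
Repetitions are allowed. The set $\mathcal L$ is regular. Let $H,P,K$ be given by Lem. 4.3, and define the refinements with these $P$ and $K$.

Suppose that $F$ is a continuous realizer and that $S_J(x_\varepsilon)=\emptyset$ for some $x_\varepsilon\in D$. Define the *level* of a run of $S_0$ as the largest $j\le J$ such that it belongs to $S_j$.

We build a bundle of $\mathcal L$, starting from the root $\varepsilon$. Given $x_\tau$, list $S_0(x_\tau)$ as $\rho_{\tau,1},\dots,\rho_{\tau,k}$. If $|\tau|<J$, define $x_{\tau i}$ for each $i$ as follows.

- If $\rho_{\tau,i}$ has level $J$, put $x_{\tau i}=x_\tau$ and $t_{\tau,i}=0$.
- If it has level $j<J$, let $t_{\tau,i}$ be a number $t$ which witnesses $\rho_{\tau,i}\notin S_{j+1}$. Let $n_{\tau,i}$ be given by Lem. 4.2 for $F$, $x_\tau$, $H$ and $t_{\tau,i}+P$. Choose $x_{\tau i}\in D$ with the same prefix of length $n_{\tau,i}$ as $x_\tau$, such that
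$$\rho_{\tau,i}\not\simeq^K_{t_{\tau,i}}\rho'\qquad\text{for all }\rho'\in S_j(x_{\tau i}). \tag{4.2}$$

Apply Lem. 4.3 to this bundle. Use the number $t_{\tau,i}$ for each pair of tracks $((\tau,i),(\tau i,i'))$, and $0$ for all other pairs. We obtain runs $\tilde\rho_{\tau,i}$ over inputs $\tilde x_\tau$, with three properties.

1. The outputs of $\tilde\rho_{\tau,1},\dots,\tilde\rho_{\tau,k}$ exhaust $R(\tilde x_\tau)$, because the new bundle is in $\mathcal L$.
2. Each $\tilde x_\tau$ is an $H$-variant of $x_\tau$ in $D$.
3. Whenever $n_{\tau,i}$ is defined, $\tilde x_\tau$ and $\tilde x_{\tau i}$ have the same prefix of that length. Indeed, by Def. 4.1.(a), every letter inserted at a point $\le n_{\tau,i}$ has equal input components in these two nodes.

We now follow $F$ down the tree. Put $\tau_0=\varepsilon$. For $s=0,\dots,J$, use property 1 to choose $i_s$ with
$$\mathrm{out}(\tilde\rho_{\tau_s,i_s})=F(\tilde x_{\tau_s}),$$
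and if $s<J$ put $\tau_{s+1}=\tau_si_s$. Let $\rho^s=\rho_{\tau_s,i_s}$ be the corresponding run *before* pumping. The level of $\rho^0$ is less than $J$.

Suppose that $s<J$ and that $\rho^s$ has level $j<J$. Write $t=t_{\tau_s,i_s}$. By properties 2 and 3 and the choice of $n_{\tau_s,i_s}$, the words $F(\tilde x_{\tau_s})$ and $F(\tilde x_{\tau_{s+1}})$ agree up to $t+P$. Lemma 4.3 gives $\rho^s\simeq^K_t\rho^{s+1}$. By (4.2), $\rho^{s+1}\notin S_j$, so its level is less than $j$.

The levels of $\rho^0,\dots,\rho^J$ are thus $J+1$ different elements of $\{0,\dots,J-1\}$, a contradiction. ∎

## 5. The Extraction of Realizers

Fix a base $S_0$ and numbers $P,K$. We do not show that the sequence $(S_j)$ stabilizes. Instead, we combine its first terms into a regular set of runs whose outputs vary lower semicontinuously. A greedy program can then select from this set.

### 5.1. From Refinements to Semicontinuity

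Let $V_j(x)$ be the set of outputs of $S_j(x)$. The size of this set need not be a regular property of $x$, so we use a substitute. Let $d_j(x)$ be the largest size of a subset of $S_j(x)$ in which no two distinct runs are related by $\simeq^{2jK}$. By Prop. 3.6, each set $\{x:d_j(x)\ge d\}$ is effectively regular.

**Lemma 5.1.** *Let $x\in D$ and $j\ge0$.*

1. *We have $d_{j+1}(x)\le d_j(x)\le k$. If $d_{j+1}(x)=d_j(x)$, then $V_{j+1}(x)=V_j(x)$.*
2. *For all $y$ near $x$, we have $d_j(y)\ge d_{j+1}(x)$.*

*Proof.* Let $E\subseteq S_{j+1}(x)$ be a set which witnesses $d_{j+1}(x)$.

(1) The set $E$ is included in $S_j(x)$, and no two of its runs are related by $\simeq^{2jK}$. This gives the first inequality, and the second holds because $S_0$ is a base. In case of equality, every run of $S_j(x)$ is related by $\simeq^{2jK}$ to a run of $E$. By Lem. 3.3, it has the same output as that run.

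(2) Choose $t$ such that no two runs of $E$ are related by $\simeq^{2(j+1)K}_t$. For all $y$ near $x$, each $\rho\in E$ has a partner $\rho'\in S_j(y)$ with $\rho\simeq^K_t\rho'$. By Lem. 3.3.(2), the partners of two different runs of $E$ cannot be related by $\simeq^{2jK}$. In particular, they are distinct. ∎

**Proposition 5.2.** *If $S_{2k-1}$ is total, one can compute a regular total set $S^*\subseteq S_0$ with the following property, where $V(x)$ denotes the set of outputs of $S^*(x)$:*
$$\text{for all $w\in V(x)$ and all $t$, for all $y$ near $x$, some $w'\in V(y)$ agrees with $w$ up to $t$.} \tag{5.1}$$

*Proof.* For $0\le e<k$, put
$$U_e=\{x\in D:\ d_{2e+1}(y)\ge k-e\ \text{ for all $y$ near }x\}.$$
Each $U_e$ is regular and open in $D$. By assumption, $U_{k-1}=D$. Let $e(x)$ be the least $e$ with $x\in U_e$, and put
$$S^*(x)=S_{2e(x)}(x).$$
This defines a regular set.

Fix $x\in D$ and let $e=e(x)$. We claim that $d_{2e}(x)\le k-e$. This is clear if $e=0$. If $e>0$ and $d_{2e}(x)\ge k-e+1$, then Lem. 5.1.(2) gives $x\in U_{e-1}$, against the minimality of $e$.

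On the other hand, $d_{2e+1}(x)\ge k-e\ge1$, because $x\in U_e$. By Lem. 5.1.(1),
$$V(x)=V_{2e}(x)=V_{2e+1}(x)\neq\emptyset .$$

Now let $w\in V(x)$ and $t\in\mathbb N$. Since $w$ is the output of a run of $S_{2e+1}(x)$, for all $y$ near $x$ some $w'\in V_{2e}(y)$ agrees with $w$ up to $t$. Since $U_e$ is open, we also have $e(y)\le e$ for all $y$ near $x$. Hence $V_{2e}(y)\subseteq V(y)$. ∎

### 5.2. The Program

The last step is an effective form of Michael's zero-dimensional selection argument [Mic56].

*Proof of Thm. 3.7.(1).* Take $S^*$ and $V$ from Prop. 5.2. Call $(u,w)\in\Sigma^*\times\Gamma^*$ *safe* if, for every $y\in D$ with prefix $u$, some word of $V(y)$ has prefix $w$. The pair $(\varepsilon,\varepsilon)$ is safe, and extending $u$ preserves safety.

The program stores the input $u$ read so far and the output $w$ written so far. After reading each letter, it tests whether $(u,w\gamma)$ is safe for some $\gamma\in\Gamma$. If so, it writes the least such $\gamma$. The current pair is thus always safe.

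Let the input be $x\in D$. Suppose that the program writes only a finite word $w$. By safety, some word of $V(x)$ begins with $w\gamma$, for some letter $\gamma$. By (5.1), the pair $(x{\restriction}n,w\gamma)$ is safe for all large $n$. So the program writes another letter, a contradiction.

The output is therefore infinite, and each of its prefixes extends to a word of $V(x)$. Since $V(x)$ is finite, the output belongs to $V(x)\subseteq R(x)$.

It remains to test safety efficiently. Fix, once for the specification, a Büchi automaton for the regular set of words which describe:

- an input $y\in D$, and a list of $k$ runs which exhausts $S^*(y)$;
- for each of these runs, one marked cell, its label, and the set of cells preceding it.

The pair $(u,w)$ is unsafe exactly when there is such a word in which $y$ begins with $u$, and each marked cell has a rank $r<|w|$ and a label different from $w(r)$. An automaton checks these additional conditions with a pointer into $u$ and $k$ counters bounded by $|w|$. It initially guesses each rank and a label different from the letter of $w$ at that rank, and then counts the preceding cells down to zero.

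Safety thus reduces to the emptiness of a Büchi automaton with $O((|u|+1)(|w|+1)^k)$ states. The program only tests pairs with $|w|\le|u|$, so each step takes polynomial time. ∎

## 6. Two Limits of the Main Result

### 6.1. Finite Memory Does Not Suffice

For $\omega$-regular relations, deterministic rational relations and rational functions, a continuous realizer can always be replaced by a deterministic two-way transducer [FW21, CD22]. This fails for two-valued specifications.

**Proposition 6.1.** *The specification of Ex. 2.5 has a continuous realizer, but none of its continuous realizers is a regular function. In particular, no deterministic two-way transducer realizes it.*

*Proof.* Suppose that $F$ is a continuous regular realizer. The property "$F(x)$ contains the letter $a$" is MSO-definable. Take $\mu$ for this property from Lem. 2.3, and take $q\ge1$ such that $\mu(a^q)$ and $\mu(b^q)$ are idempotent. The property then has the same truth value on all the words
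$$x_{ij}=a^{iq}b^{jq}\#^\omega\qquad(i,j\ge1).$$

The domain $\Sigma^\omega$ is compact, so $F$ is uniformly continuous. Since $F(ua^\omega)=0^\omega$ for $u\in\{a,b\}^*$, the word $F(u\#^\omega)$ begins with $0^{q+1}$ for all sufficiently long such $u$. Hence $F(x_{1j})=0^{jq}b^\omega$ for large $j$, whereas $F(x_{i1})=0^{iq}a^\omega$ for large $i$. Only the latter contains $a$, a contradiction. ∎

### 6.2. Finiteness Does Not Replace Boundedness

The following is a variation on the usual reductions from Post's Correspondence Problem (compare [FW21]).

**Proposition 6.2.** *The existence of a continuous realizer is undecidable for one-way transducers in which every set $R(x)$ is finite.*

*Proof.* Let $f,g:A^*\to B^*$ be morphisms, and let $\#,0,1$ be fresh letters. For $u\in A^+$, put $R(u\#0^\omega)=\{f(u)0^\omega\}$. Let $R(u\#0^n10^\omega)$ consist of the words $v\gamma v'0^\omega$ over $B\cup\{0\}$ such that
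$$|v|\le|g(u)|,\qquad \gamma\ne(g(u)0)(|v|),\qquad |v'|\le n,$$
where $\gamma$ is a letter. All other inputs have no output. These sets are finite. A one-way transducer guesses $v\gamma$ while reading $u\#$, and guesses $v'$ while reading $0^n$.

If $f(u)=g(u)$ for some $u$, then every output on $u\#0^n10^\omega$ differs from $f(u)0^\omega$ at a rank at most $|g(u)|$. So no realizer is continuous at $u\#0^\omega$.

Otherwise, $f(u)0^\omega\in R(u\#0^n10^\omega)$ for all $u$ and all $n\ge|f(u)|$. Choose this output whenever it is allowed. The resulting realizer is constant near each $u\#0^\omega$, and all other points of $D$ are isolated. So it is continuous. ∎

## 7. Conclusion

Church's synthesis with unbounded look-ahead is decidable for finite-valued MSO specifications on infinite words, and its positive instances have polynomial-time solutions. Finite-state evidence is enough to certify that a solution exists, even though the solution itself may need infinite memory. The class treated here is incomparable with the deterministic rational relations of [FW21], which may allow infinitely many outputs per input.

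### Further Works

By Prop. 6.1, the existence of a *finite-state* realizer is a different question, and we have not decided it. Our procedure goes through the decision procedure for MSO, and we have not determined the complexity of the problem when specifications are given as automata. It would also be useful to find a decidable class which contains both the finite-valued and the deterministic rational specifications.

## Appendix A. Regularity of Evidence and Refinements (Prop. 3.6)

**Evidence.** The $2P$ cells just before a given cell are MSO-definable from it. So one can express its window, and whether its rank is a break.

Let $o$ be a cell of $\rho$ and $o'$ a cell of $\rho'$. Call them *partners* if they have the same rank and this rank is $\kappa$-matched. This relation is MSO-definable. Indeed, the sets of cells up to $o$ and up to $o'$ are definable and finite. An automaton which reads these two sets can store the difference of the counts, check that it stays in $[-\kappa,\kappa]$, and check that it is eventually $0$.

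Now $\rho\simeq^\kappa\rho'$ says that every break cell of either run has a partner in the other. So this relation is regular.

Suppose that $r$ is the rank of a break cell $o$ of $\rho$. Then $\rho\simeq^\kappa_r\rho'$ says that $o$ has a partner $o'$, and that every break cell up to $o$ in $\rho$, and every break cell up to $o'$ in $\rho'$, has a partner. This is an MSO property of $(\rho,o,\rho')$.

**Refinements.** Assume that $S_j$ is regular, and let $\rho\in S_j(x)$. If $\rho$ has infinitely many breaks, it suffices in Def. 3.5 to let $t$ range over its breaks. The condition is then an MSO formula.

Otherwise $\rho$ has a last break $r$, since rank $0$ is always a break. For a run $\rho'$ with $\rho\simeq^K_r\rho'$, define its *gap* as the set of its cells of rank greater than $r$ which precede all its breaks of rank greater than $r$. The gap may be infinite. A matched rank is a break of both runs or of neither. Hence, for every $\ell$,
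$$\rho\simeq^K_{r+\ell}\rho'\iff\rho\simeq^K_r\rho'\ \text{ and the gap of $\rho'$ has at least $\ell$ cells.}$$

For $y\in D$, let $G(y)\subseteq\mathbb N$ be the set of origins of the cells in the gaps of all $\rho'\in S_j(y)$ with $\rho\simeq^K_r\rho'$. This set is MSO-definable from $\rho$ and $y$. There are at most $k$ such runs, and each has at most $c$ cells per origin. So $\rho\in S_{j+1}$ if and only if
$$\text{for every $\ell$, for all $y$ near $x$, }\ |G(y)|\ge\ell. \tag{A.1}$$
We show that (A.1) is equivalent to the following MSO condition:
$$\forall m\ \ \exists n>m\ \ \forall y\in D\qquad y{\restriction}n=x{\restriction}n\ \Longrightarrow\ G(y)\text{ is infinite or meets }[m,n). \tag{A.2}$$

Assume (A.2). Iterating it gives numbers $0=m_0<m_1<\cdots$ such that, if $y{\restriction}m_\ell=x{\restriction}m_\ell$, then $G(y)$ is infinite or meets each of $[m_0,m_1),\dots,[m_{\ell-1},m_\ell)$. This implies (A.1).

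Conversely, assume that (A.2) fails for some $m$. For our fixed $\rho$ and $r$, the condition $\rho\simeq^K_r\rho'$ depends on $\rho$ only through the origins and labels of its first $r+1$ cells. It is therefore an MSO property of $\rho'$ alone. So the statement
$$\chi(m,n,n'):\qquad y\in D\ \text{ and }\ G(y)\subseteq[0,m)\cup[n,n')$$
is an MSO formula on the word $y$. Apply Lem. 2.3 to $\chi$, and let $q$ be the size of the monoid. Every finite word has the same image as a word of length less than $q$.

For each $n>m$, there are a word $y$ with $y{\restriction}n=x{\restriction}n$ and a position $n'>n$ which satisfy $\chi(m,n,n')$. Replace the factor strictly between $n$ and $n'$ by a word of length less than $q$ with the same image. The resulting word $y'$ satisfies $\chi(m,n,n'')$ for some $n''\le n+q$. Thus
$$y'\in D,\qquad y'{\restriction}n=x{\restriction}n,\qquad |G(y')|\le m+q .$$
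The bound does not depend on $n$, so (A.1) fails.

The formula $\chi$ depends on $\rho$, but it serves only to prove the equivalence. Condition (A.2) is uniform in $\rho$. Hence $S_{j+1}$ is effectively regular. ∎
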